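# The groups $\mathrm{TR}^n(\mathbb Z;p)$ and the $K$-theory of the dual numbers over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeltveit, Gerhardt and Hesselholt computed the orders of the finite groups $\mathrm{TR}^n_{2i-1}(\mathbb Z;p)$ and $K_{2i}(\mathbb Z[x]/(x^m),(x))$, and left their structure open. We determine the first in closed form for all $p,n,i$. We determine the second in closed form for $m=2$ and all $i$. For every $m$ we give an explicit finite presentation and compute all $p$-ranks. We diagonalize the presentation at every prime not dividing $m(mi+1)\cdots(mi+m-1)$.

## 1. Introduction

### Previous results

Angeltveit, Gerhardt and Hesselholt [AGH] proved that $K_{2i+1}(\mathbb Z[x]/(x^m),(x))$ is free of rank $m-1$ and that $K_{2i}(\mathbb Z[x]/(x^m),(x))$ has order $(mi)!(i!)^{m-2}$. Their proof uses the groups
$$\mathrm{TR}^n_{q-\lambda}(\mathbb Z;p)=\pi_q\big(\mathrm{THH}(\mathbb Z)\wedge S^\lambda\big)^{C_{p^{n-1}}},$$
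where $\lambda$ is a complex representation of the circle $\mathbb T$. They determined these groups for even $q$ and found their orders for odd $q$. Of the case $\lambda=0$ they write: "It remains a very interesting problem to determine the structure of these groups."

The structure was known in the following cases.

* $K_2$ for all $m$, by Geller and Roberts (see [AGH]).
* For $m=2$: the groups $K_4$ and $K_6$, and the $p$-part of $K_{2i}$ for odd $p$ with $2i<p^2$ [AGH, §4].
* $\mathrm{TR}^1_q(\mathbb Z;p)$, by Bökstedt, and $\mathrm{TR}^n_q(\mathbb Z;p)$ in low degrees, in particular for $p=2$ and $q\le3$ [H].

The TR-groups with $\mathbb Z/p$-coefficients are known [BM, Ro, AG]. The mod $p$ $K$-groups were also left open in [AGH], where an earlier calculation is shown to be incorrect.

Since then, Riggenbach [Ri] has expressed the $K$-groups through prismatic cohomology and extended the order formula to number rings. Bouis [Bo] has refined that formula motivically. Devalapurkar and Raksit [DR] have described $\mathrm{THH}(\mathbb Z)$ at odd primes through the image of $J$. To my knowledge the group structures have remained unknown.

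### Results

Fix a prime $p$. Write $v=v_p$ and $\rho_k=1+p+\dots+p^{k-1}$. The *type* of $\bigoplus_j\mathbb Z/p^{e_j}$ is the multiset of the $e_j$, where zero entries are allowed and ignored. The *rank* is the number of nonzero entries, and the *length* is their sum.

**Theorem A.** *Let $n,i\ge1$ and $w=v(i)$. The $p$-primary part of $\mathrm{TR}^n_{2i-1}(\mathbb Z;p)$ has the following type.*

1. *If $n\le w+1$: the entry $w+1-n$, and the entries $w+s$ for $2\le s\le n$.*
2. *If $n\ge w+1$, and $p$ is odd or $w=0$: the entries $w+s$ for $1\le s\le n$, $s\ne n-w$.*
3. *If $n\ge w+1$, $p=2$ and $w\ge1$: the entry $w+2$, and the entries $w+s$ for $2\le s\le n$, $s\neq n-w+1$.*

Away from $p$ the group is $(\mathbb Z/i)^n$ by [AGH, Prop. 2.1]. So this completes the calculation of $\mathrm{TR}^n_*(\mathbb Z;p)$.

To state the general presentation, put $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$, and let $g=1+\mathbf p$. Let $\mu$ be the torsion subgroup of $\mathbb Z_p^\times$. In $\mathbb Z_p[[q-1]]$ define
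$$y=1+\sum_{\zeta\in\mu}q^\zeta,\quad u=y-p\quad(p\text{ odd});\qquad\qquad y=q+q^{-1},\quad u=y^2-4\quad(p=2).$$
The subring $A=\mathbb Z_p[[y]]$ is preserved by $\varphi:q\mapsto q^p$ and $\gamma:q\mapsto q^g$. Put $\Phi_k=\varphi^k(y)$. For $a=(a_0,\dots,a_{n-1})\in\mathbb Z^n$ and $0\le s\le n$, let $G^s(a)$ be the cokernel of
$$f\longmapsto \frac1u\Big(\gamma(f)\prod_{k<n}\big(\gamma\Phi_k/\Phi_k\big)^{a_k}-f\Big)\qquad\text{on}\qquad A/(\Phi_{n-s}\cdots\Phi_{n-1}).$$
This is an explicit endomorphism of a free $\mathbb Z_p$-module of rank $\rho_n-\rho_{n-s}$.

**Theorem B.**

1. *Let $i>\dim_{\mathbb C}\lambda$ and $a_k=i-\dim_{\mathbb C}\lambda^{C_{p^k}}$. Then $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\cong G^n(a)$. The quotient of this group by the image of the iterated Verschiebung $V^s$ is $G^s(a)$.*
2. *Write $m=p^{v(m)}m'$. Then*
$$K_{2i}(\mathbb Z[x]/(x^m),(x))\otimes\mathbb Z_p\cong\bigoplus_{mi/p<r\le mi}G^{s(r)}(a(r)).$$
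*Here $a(r)$ has $n=v(r)+1$ entries $a(r)_k=i-\lfloor (r/p^k-1)/m\rfloor$. We put $s(r)=\min(n,v(m))$ if $m'\mid r$, and $s(r)=n$ otherwise.*

Put $\nu=n-1$, $\alpha_k=v(a_k)$, $N_k=\sum_{j<k}a_jp^j$ and $N=N_n$. For $0\le w\le\nu$, call $a$ *$w$-regular* if
$$\alpha_k=\min(w,\nu-k)\ \text{ for }k\ne\nu-w,\qquad \alpha_{\nu-w}\ge w.$$

**Theorem C.** *Assume all $a_k\neq0$.*

1. *For $0<s<n$ the rank of $G^s(a)$ is $n-1-\epsilon_s$. Here $\epsilon_s=1$ if $0<(N\bmod p^{n-1})<\rho_{n-s}$, and $\epsilon_s=0$ otherwise. The rank of $G^n(a)$ is $n$ if $p^n\mid N$, and $n-1$ otherwise.*
2. *If $\nu=0$ then $G^1(a)\cong\mathbb Z_p/a_0$. If $\nu\geq1$ then $G^1(a)\cong\mathbb Z_p/p^{1+\epsilon_1}a_\nu\oplus(\mathbb Z/p)^{\nu-1-\epsilon_1}$.*
3. *Let $p$ be odd and let $a$ be $\nu$-regular. Then $G^n(a)$ has type*
$$\alpha_k+\nu-k+\chi_k-\chi_{k+1}\qquad(0\le k\le\nu).$$
*Here $\chi_k=1$ if $1\le k\le\nu$ and $p^{\nu+1}\mid N_{k+1}$, and $\chi_k=0$ otherwise.*
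4. *Let $p$ be odd and let $a$ be $w$-regular with $w<\nu$. Then $G^n(a)$ has type*
$$\ell_k=\alpha_k+\nu-k+2\quad(1\le k\le w),\qquad \ell_k=\alpha_k+\nu-k+1\quad(w<k\le\nu),$$
*subject to one possible correction. Let $\kappa=\nu-w$, and let $D$ be the distance from $N$ to the nearest multiple of $p^\kappa$. Suppose $\kappa>w$ and $D<\rho_\kappa$. Let $j<\kappa$ be the largest index for which the base-$p$ digit of $D$ at $p^j$ is zero, and put $l=\max(j,w)$. If $\ell_l\le\ell_\kappa$, replace $\ell_l,\ell_\kappa$ by $\ell_l-1,\ell_\kappa+1$.*

The rank of $G^n(a)$ recovers [AG, Thm. 1.4]. The ranks for $s<n$ give the orders of all the mod $p$ relative $K$-groups.

**Theorem D.** *The $p$-primary part of $K_{2i}(\mathbb Z[x]/(x^2),(x))$ is $\bigoplus_{2i/p<r\le2i}H_r$. With $\nu=v(r)$, the groups $H_r$ are as follows.*

* *Let $p=2$ and $c=(2i+1-r/2^\nu)/2$. If $\nu=0$ then $H_r=\mathbb Z_2/c$. If $\nu\ge1$ then*
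$$H_r=\begin{cases}\mathbb Z_2/2c\oplus(\mathbb Z/2)^{\nu-1}&\text{if } i+\nu2^{\nu-1}\equiv0\text{ or }-1\pmod{2^\nu},\\ \mathbb Z_2/4c\oplus(\mathbb Z/2)^{\nu-2}&\text{otherwise.}\end{cases}$$
* *Let $p$ be odd. If $r$ is even then $H_r=0$. If $r$ is odd then $H_r$ has the type given in Theorem C(3) or C(4) for $a_k=(2i+1-r/p^k)/2$ and $w=\min(\nu,v(2i+1))$.*

This reproduces the values of $K_2,K_4,K_6$ in [AGH]. The next relative groups are
$$\begin{aligned}
K_8&\cong\mathbb Z/8\oplus(\mathbb Z/2)^4\oplus\mathbb Z/9\oplus\mathbb Z/5\oplus\mathbb Z/7,\\
K_{10}&\cong\mathbb Z/8\oplus\mathbb Z/4\oplus(\mathbb Z/2)^3\oplus\mathbb Z/9\oplus(\mathbb Z/3)^2\oplus\mathbb Z/25\oplus\mathbb Z/7,\\
K_{12}&\cong(\mathbb Z/8)^2\oplus\mathbb Z/4\oplus(\mathbb Z/2)^2\oplus\mathbb Z/27\oplus(\mathbb Z/3)^2\oplus(\mathbb Z/5)^2\oplus\mathbb Z/7\oplus\mathbb Z/11.
\end{aligned}$$

**Corollary E.** *Let $m\ge2$. Theorems B and C give the $p$-primary part of $K_{2i}(\mathbb Z[x]/(x^m),(x))$ in closed form if $p=m$, or $p\equiv1\pmod m$, or $p\nmid m(mi+1)\cdots(mi+m-1)$.*

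For $m>2$ and the remaining primes, I obtain the presentation and the rank, but not a closed formula for all elementary divisors.

Several ingredients are borrowed. For odd $p$, Proposition 3.1 is a form of a theorem of Bhatt and Lurie [BL, §3.8]; see also [GLQ, L]. The use of quasisyntomic descent follows [Ri]; see [Su] for related computations over perfectoid rings. The elements $y_t$ of §4 are Sen's [Se].

## 2. The operator $\nabla$

Write $\sim$ for equality up to a unit. Put $Q=q^{\mathbf p/p}-1$, $I_n=\Phi_0\cdots\Phi_{n-1}$ and $R_n=A/I_n$.

We have $y\sim(q^{\mathbf p}-1)/Q$. For odd $p$ this holds because $y$ vanishes at the primitive $p$th roots of unity and equals $p$ at $q=1$. So $y$ has Weierstrass degree $|\mu|$, and $A$ is the ring of $\mu$-invariants in $\mathbb Z_p[[q-1]]$. It follows that
$$I_n\sim(q^{p^{n-1}\mathbf p}-1)/Q,\qquad \Phi_k\equiv y^{p^k}\ (\mathrm{mod}\ p),\qquad \Phi_k\equiv\pm p\ (\mathrm{mod}\ \Phi_j)\ \text{ for } j<k.$$
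The sign is $+$ for odd $p$.

The ring $A/\Phi_k$ is the ring of integers of a totally ramified cyclic extension $\Lambda_k/\mathbb Q_p$ of degree $p^k$. Its Galois group is generated by $\gamma$, and $y$ is a uniformizer if $k\ge1$. We have $R_n[1/p]=\prod_{k<n}\Lambda_k$.

**Lemma 2.1.**

(a) *$\gamma^t(y)-y\sim uI_{v(t)+1}$ for all integers $t\ne0$, and $\varphi(u)\in uA$.*

(b) *$\gamma\Phi_k/\Phi_k$ is a unit of $A$. It is congruent to $1$ modulo $u$, to $1$ modulo $I_k$, and to $g$ modulo $\Phi_k$.*

(c) *The functional $\int_nf=(p^{n-1}\mathbf p)^{-1}\operatorname{Tr}_{R_n/\mathbb Z_p}(uf)$ generates the $R_n$-module $\operatorname{Hom}(R_n,\mathbb Z_p)$.*

*Proof.* We have
$$y(q_1)-y(q_2)\sim\prod_{\zeta\in\mu}(q_1-q_2^\zeta),$$
since each factor divides the left side and the Weierstrass degrees agree. For odd $p$, setting $q_2=1$ gives $u\sim(q-1)^{p-1}$. For $p=2$ we have $u\sim(q^2-1)^2$. In both cases $\varphi(u)\in uA$, and $\prod_{\zeta\ne1}(q^c-q^\zeta)\sim u/Q$ for $c\equiv1\pmod{\mathbf p}$. Hence
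$$\gamma^t(y)-y\sim(q^{g^t-1}-1)\,u/Q,\qquad dy/dq\sim u/Q.$$

The first relation gives (a). The second gives $u\,dI_n/dy\sim p^{n-1}\mathbf p$ in $R_n$. Now (c) follows from Euler's description of the dual of a monogenic algebra.

By (a), $\gamma y/y\equiv1\pmod u$. The map $q\mapsto q^g$ fixes the zeros of $y$ and has derivative $g$ there, so $\gamma y/y\equiv g\pmod y$. Apply $\varphi^k$ to these two congruences. Finally, $\Phi_k$ is a nonzero $\gamma$-invariant element of $\Lambda_j$ for each $j<k$. This proves (b). ∎

Put $\nabla=(\gamma-1)/u$. It preserves $L=\prod_k\Phi_k^{a_k}A$ and acts on $E_k=L/I_kL$ for $k\le n$. The element $u$ is a nonzerodivisor on $E_k$, so $\gamma$ determines $\nabla$ there. By Lemma 2.1(b), $(E_k,\nabla)$ depends only on $a_0,\dots,a_{k-1}$. Let $G_k=E_k/\nabla E_k$, so that $G_n=G^n(a)$. Write $\tau_k$ for the type of $G_k$.

From now on all $a_k$ are nonzero, unless we say otherwise.

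**Orders.** We have $(L/\Phi_kL)[1/p]=\Lambda_kz_k$, where $z_k$ is the class of $\Phi_k^{a_k}$ and $\gamma z_k=g^{a_k}z_k$. On this space $\gamma-1$ has determinant $\pm(g^{p^ka_k}-1)$, and the norm of $u$ has valuation $v(\mathbf p)$. So $\nabla$ is injective on each $E_k$, and
$$\operatorname{length}G_{k+1}=\operatorname{length}G_k+k+\alpha_k.\tag{2.1}$$

**Depth.** Using $\nabla$, we also regard $G_k$ as $\nabla^{-1}E_k/E_k\subset E_k\otimes\mathbb Q_p/\mathbb Z_p$. Then $G_k[p^h]=\ker(\nabla\mid E_k/p^h)$.

The *depth* $h(x)$ of a nonzero $x\in G_k[p]$ is the largest $h$ with $x\in p^{h-1}G_k$. Equivalently, it is the largest $h$ such that $x$ lifts to $\ker(\nabla\mid E_k/p^h)$. Such an $x$ lies in a cyclic direct summand of order $p^{h(x)}$. The least depth is the least nonzero entry of $\tau_k$.

**The maps $F$ and $V$.** Let $F:E_{k+1}\to E_k$ be the projection, and let $V:E_k\to E_{k+1}$ be multiplication by $\Phi_k$. Both commute with $\nabla$. On the groups $G_k$, the map $F$ is surjective and $V$ is injective, and $G^s(a)=G_n/V^sG_{n-s}$.

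Since $p^k\ge\rho_k$, the element $\Phi_k$ is divisible by $p$ in $R_k$. The quotient $\Phi_k/p$ has components $\pm1$. So $FV$ is $p$ times an automorphism of $G_k$, and $FV=p$ for odd $p$.

**Duality.** By Lemma 2.1(c), the pairing $(x,x')\mapsto\int_kxx'$ between $E_k(a)$ and $E_k(-a)$ is perfect. The trace is $\gamma$-invariant, so the adjoint of $\nabla$ is $-\nabla\gamma^{-1}$. Therefore
$$G_k(-a)\text{ is the Pontryagin dual of }G_k(a).\tag{2.2}$$
For odd $p$, the maps $F$ and $V$ are adjoint under these pairings.

## 3. Proof of Theorem B

We use the following published results.

**(P1)** Perfect complexes on the Cartier–Witt stack $\mathrm{WCart}$ are the perfect crystals on bounded prisms. Let $\mathcal I$ be the prism ideal and $\mathcal I_n=\bigotimes_{k<n}\varphi^{k*}\mathcal I$. Then $\mathcal O\{1\}/\mathcal I_n\cong\mathcal I_n/\mathcal I_n^2$. For $k\ge1$ the line bundle $\varphi^{k*}\mathcal I$ is trivial modulo $\mathcal I$ [BL, §§2, 3.3].

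**(P2)** The zero locus of $\mathcal I$ is $B\mathbb G_m^\sharp$. The sheaf $\mathcal H_t=\mathcal I^t/\mathcal I^{t+1}$ has cohomology $[\mathbb Z_p\xrightarrow{t}\mathbb Z_p]$, and $\mathcal H_t/p$ depends only on $t$ modulo $p$ [BL, §§3.4–3.5].

**(P3)** Let $S^\bullet$ be the Čech nerve of a quasisyntomic cover of $\mathbb Z_p$ by a perfectoid ring. Let $\widehat\Delta$ denote Nygaard-completed prismatic cohomology. Then $R\Gamma(\mathrm{WCart},\mathcal H_t)\simeq\operatorname{Tot}\mathcal H_t(\widehat\Delta_{S^\bullet})$. This is descent together with Nygaard completeness for $\mathbb Z_p$ [BL, §5.8].

**(P4)** The functors $\mathrm{THH}(-)^{tC_{p^k}}$ satisfy quasisyntomic descent [BMS, §3]. Let $S$ be quasiregular semiperfectoid and $p$-torsion-free. Then the $p$-complete spectra $\mathrm{THH}(S)$ and $\mathrm{TP}(S)$ are even, and $\pi_{2i}\mathrm{TP}(S)=\widehat\Delta_S\{i\}$ [BMS, §7], [BL, §6]. The ideal $\mathcal I_k\widehat\Delta_S$ is invertible, and $\pi_*\mathrm{THH}(S)^{tC_{p^k}}=\pi_*\mathrm{TP}(S)/\mathcal I_k$ [Ri, §3].

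**(P5)** Let $\tilde\lambda$ be the pullback of $\lambda$ along the $p$th power map. The map
$$\hat\Gamma_n:\mathrm{TR}^n_{q-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\to\pi_q(\mathrm{THH}(\mathbb Z)\wedge S^{\tilde\lambda})^{tC_{p^n}}$$
is an isomorphism for $q>2\dim_{\mathbb C}\lambda$. For $n=1$ and $\lambda=0$ it is an isomorphism for all $q\ge0$ [BM, Ro]. The general case follows by Tsalidis's theorem [Ts], in its representation-graded form [AG, §5]. The maps $\hat\Gamma_n$ are induced on fixed points by a single equivariant map, so they carry $V$ to the transfer.

The pair $(A,(y))$ is a bounded prism with automorphism $\gamma$. By Lemma 2.1(a), $(A/u,(y))$ is a bounded quotient prism on which $\gamma$ is the identity. Restricting a crystal $\mathcal E$ to these two prisms gives a transformation of exact functors
$$R\Gamma(\mathrm{WCart},\mathcal E)\to\operatorname{fib}\big(\gamma-1:\mathcal E(A)\to uA\otimes_A\mathcal E(A)\big)=\big[\mathcal E(A)\xrightarrow{\nabla}\mathcal E(A)\big].\tag{3.1}$$

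**Proposition 3.1.** *Let $\mathcal E$ be a tensor product of integer powers of $\mathcal O\{1\}$ and of the $\varphi^{k*}\mathcal I$. Then (3.1) is an equivalence, and so is $R\Gamma(\mathrm{WCart},\mathcal E)\to\operatorname{Tot}\mathcal E(\widehat\Delta_{S^\bullet})$.*

*Proof.* All three complexes are complete for the filtration by the $\mathcal I^t\mathcal E$. By (P1) its graded pieces are sheaves of the form $\mathcal H_t$. The second claim now follows from (P3).

It remains to treat (3.1) for $\mathcal H_t$. This can be checked modulo $p$, so by (P2) we may assume $t\ne0$. The source is then $(\mathbb Z_p/t)[-1]$. So is the target, because $\nabla$ acts on $y^tA/y^{t+1}A$ by $(g^t-1)/u(0)\sim t$.

On $H^1[p]$ the map is the restriction $H^0(\mathcal H_t/p)\to\mathcal H_t(A)/p$. This is injective, since $\operatorname{Spf}(A/y)=\operatorname{Spf}\mathbb Z_p\to B\mathbb G_m^\sharp$ is faithfully flat. An injection between finite groups of equal order is bijective. ∎

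*Proof of Theorem B.* Trivial summands of $\lambda$ only shift $i$, so assume there are none. Put $d_k=\dim_{\mathbb C}\lambda^{C_{p^k}}$. Let $S$ be as in (P4), and put $T=\mathrm{THH}(S)$. All spectra are $p$-completed.

Since $T$ is even, complex representations have Thom classes in its Borel theory. Hence $W\mapsto(T\wedge S^W)^{t\mathbb T}$ takes sums of virtual complex representations to tensor products of invertible $\mathrm{TP}(S)$-modules. The dual of the cofibre sequence
$$(\mathbb T/C_j)_+\to S^0\to S^{\mathbb C(j)}\tag{3.2}$$
gives a fibre sequence $(T\wedge S^{-\mathbb C(j)})^{t\mathbb T}\to\mathrm{TP}(S)\to T^{tC_j}$. By (P4), its first term has homotopy $\mathcal I_{v(j)}\pi_*\mathrm{TP}(S)$. So smashing with $S^{\mathbb C(j)}$ multiplies the homotopy groups by $\mathcal I_{v(j)}^{-1}$, and $S^0\to S^{\mathbb C(j)}$ induces the inclusion.

For $Y=T\wedge S^{\tilde\lambda}$ we obtain, naturally in $S$,
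$$\pi_{2i+2}Y^{t\mathbb T}=\mathcal M(\widehat\Delta_S),\qquad\mathcal M=\mathcal O\{i+1\}\otimes\bigotimes_{k\ge0}(\varphi^{k*}\mathcal I)^{-d_k}.$$
Now use (3.2) with $j=p^n$, together with $(Y\wedge(\mathbb T/C_j)_+)^{t\mathbb T}\simeq\Sigma Y^{tC_j}$. It follows that $Y^{tC_{p^n}}$ is even, and that its $\pi_{2i}$ is the value at $\widehat\Delta_S$ of
$$\mathcal E_n=\mathcal I_n^{-1}\mathcal M/\mathcal M.$$
The transfer is induced by $\mathbb T/C_{p^{n-s}}\to\mathbb T/C_{p^n}$. This map extends to a map of the sequences (3.2) that is the identity on $S^0$. So the transfer is the inclusion $\mathcal E_{n-s}\to\mathcal E_n$.

By Proposition 3.1, the descent spectral sequence for $\mathbb Z_p\to S^\bullet$ lies in cohomological degrees $0$ and $1$. With (P5) we get
$$\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)\otimes\mathbb Z_p\cong\operatorname{coker}(\nabla\mid\mathcal E_n(A)),$$
compatibly with $V$.

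By (P1) and Lemma 2.1(b), there is a $\gamma$-equivariant $A$-linear isomorphism $\mathcal E_n(A)\cong E_n$, where $a_k=i-d_k$. It commutes with $\nabla$, and it takes $\mathcal E_{n-s}(A)$ to $\Phi_{n-s}\cdots\Phi_{n-1}E_n$. This proves (1).

By [AGH, §3], in particular the proof of Proposition 3.3 there, the $p$-part of $K_{2i}(\mathbb Z[x]/(x^m),(x))$ is a direct sum over $mi/p<r\le mi$. Put $n=v(r)+1$, $d=\lfloor(r-1)/m\rfloor$ and $\lambda=\mathbb C(1)\oplus\dots\oplus\mathbb C(d)$. If $m'\nmid r$, the $r$th summand is the $p$-part of $\mathrm{TR}^n_{2i-1-\lambda}(\mathbb Z;p)$. If $m'\mid r$, it is the quotient of that group by the image of $V^{v(m)}$. Since $d<i$ and $d_k=\lfloor(r/p^k-1)/m\rfloor$, part (2) follows. ∎

## 4. Ranks and the cokernel of $V$

Following Sen, define $y_t\in y^tA^\times$ for $t\in\mathbb Z$ by $y_0=1$ and $y_{t+1}=y_t\gamma^t(y)$. Then $\gamma y_t/y_t=\gamma^t(y)/y$. So Lemma 2.1(a) gives
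$$\nabla y_t\sim y^t\Phi_1\cdots\Phi_{v(t)}\quad(t\ne0),\qquad\nabla y_0=0.\tag{4.1}$$
Modulo $p$, the element $\nabla y_t$ has $y$-adic order
$$\sigma(t)=t+\rho_{v(t)+1}-1,$$
where $\sigma(0)=\infty$. The integer $(p-1)\sigma(t)+p=(p-1)t+p^{v(t)+1}$ has valuation $v(t)$. Hence $\sigma$ is injective. For the same reason, $\sigma$ maps the nonzero classes modulo $p^k$ bijectively to the classes other than $\rho_k-1$.

*Proof of Theorem C(1).* This argument allows $a_k=0$. We have $L/pL=y^N\mathbb F_p[[y]]$. Put $M=N+\rho_n-\rho_{n-s}$. The rank of $G^s(a)$ is the dimension of the kernel of $\nabla$ on $y^N\mathbb F_p[[y]]/y^M\mathbb F_p[[y]]$. Since $\sigma$ is injective, this is the number of $t$ with $N\le t<M\le\sigma(t)$.

The case $n=1$ is clear, so let $n\ge2$. No $t$ prime to $p$ is counted. For $j\ge1$, let $c_j$ be the number of multiples of $p^j$ in the open interval $(M-\rho_j,M)$. Then $c_1=0$, and $(M-\rho_{j+1},M)$ contains $1+c_j$ multiples of $p^j$.

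For $1\le j\le n-2$, the $t$ with $v(t)=j$ therefore contribute $1+c_j-c_{j+1}$. Together these contribute $n-2-c_{n-1}$.

It remains to count the multiples of $p^{n-1}$. There are $1+c_{n-1}$ of them in $(M-\rho_n,M)=(N-\rho_{n-s},M)$. If $s<n$, we must discard the $\epsilon_s$ multiples that lie below $N$. If $s=n$, we must add $t=N$ exactly when $p^n\mid N$. ∎

For the rest of this section let $n=k+1\ge2$, and put $\mathfrak a=L/\Phi_kL\subset\Lambda_kz_k$. Let $\operatorname{val}$ be the valuation on $\Lambda_kz_k$ with $\operatorname{val}(y^tz_k)=t$. Multiplication by $p$ raises it by $p^k$. Multiplication by $\Phi_j$, for $j<k$, raises it by $p^j$. Thus $\mathfrak a=\{f:\operatorname{val}f\ge N_k\}$.

**Lemma 4.1.** *There is an element $\tilde z$ with $\operatorname{val}\tilde z=0$ such that $\nabla^{-1}\mathfrak a\subset y^{1-\rho_k}\mathfrak a+\mathbb Q_p\tilde z$.*

*Proof.* Write $z=z_k$. The element $\nabla z=(g^{a_k}-1)z/u$ has valuation at least $p^k-1\ge\rho_k$. We have $\nabla(y_tz)=g^{a_k}\nabla(y_t)z+y_t\nabla z$. So (4.1) gives
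$$\operatorname{val}\nabla(y_tz)=\sigma(t)\le t+\rho_k-1\qquad(0<t<p^k).$$
These elements $\nabla(y_tz)$, together with $f_0=y^{\rho_k-1}z$, have distinct valuations modulo $p^k$. Hence they form a $\mathbb Q_p$-basis, and the valuation of a linear combination is the least valuation of its terms.

Write $\nabla z=c_0f_0+\sum c_t\nabla(y_tz)$, and put $\tilde z=z-\sum c_ty_tz$. Each $c_ty_tz$ has positive valuation. So $\operatorname{val}\tilde z=0$, and $\nabla\tilde z=c_0f_0$.

Suppose $f=b_0\tilde z+\sum b_ty_tz$ satisfies $\nabla f\in\mathfrak a$. Then each $b_t\nabla(y_tz)$ lies in $\mathfrak a$. Hence each $b_ty_tz$ lies in $y^{1-\rho_k}\mathfrak a$. ∎

*Proof of Theorem C(2).* The case $\nu=0$ is clear. Otherwise, Lemma 4.1 shows that $pG^1(a)=p(\nabla^{-1}\mathfrak a/\mathfrak a)$ is cyclic. So all summands but one have order $p$. The rank is $k-\epsilon_1$ and the length is $k+\alpha_k$, and these determine the group. ∎

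**Lemma 4.2.** *Put $j=\alpha_k+1$ if $p$ is odd or $p^k\mid N$, and $j=\alpha_k+2$ otherwise. The entries of $\tau_{k+1}$ exceeding $j+1$ are exactly the entries of $\tau_k$ exceeding $j$, each increased by one.*

*Proof.* If $p^k\mid N$ then $\epsilon_1=0$. If $p$ is odd then $2\rho_k<p^k$, so $\epsilon_1=0$ for $a$ or for $-a$. By (2.2) and Theorem C(2), we may therefore assume $p^jG_{k+1}\subset VG_k$.

On $VG_k$ the kernels of $F$ and of $p$ agree. So the surjection $F:p^jG_{k+1}\to p^jG_k$ has kernel $(p^jG_{k+1})[p]$. Thus $p^{j+1}G_{k+1}\cong p^jG_k$. ∎

We will need one distinguished element of $G_k[p]$. Since $\gamma y/y\equiv1\pmod u$, in characteristic $p$ we have
$$\nabla y^t\in y^{t+p^k-1}\mathbb F_p[[y]]\qquad\text{if }p^k\mid t.\tag{4.2}$$
Let $D_k\in[0,p^k)$ be the residue of $-N$ modulo $p^k$. Define
$$\xi_k=y^{N+D_k}\in E_k/p.$$
It lies in $G_k[p]$ by (4.2). It is nonzero exactly when $D_k<\rho_k$.

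## 5. The smallest summands

We compare $L$ with $y^NA$, whose invariants are explicit. For $1\le k<n$, let $t_k$ be the least multiple of $p^k$ exceeding $N$, and put
$$x_k=y_{t_k}\Phi_{k+1}\cdots\Phi_{n-1}\in y^NA/y^NI_nA.$$
These elements are killed by $\nabla$, by (4.1) and because $V$ commutes with $\nabla$. Modulo $p$ they have distinct orders, all in the interval $(N,N+\rho_n)$. By Theorem C(1), they reduce to a basis of the mod $p$ kernel of $\nabla$ if $p^n\nmid N$. If $N=0$, they do so together with $1$.

Suppose $f=\prod f_j^{b_j}$, where each $f_j$ is a Laurent monomial in the $\Phi_k$ that is congruent to $1$ modulo $p$. Suppose also that $p^{e-1}\mid b_j$ for all $j$. Each $\gamma f_j/f_j$ is congruent to $1$ modulo $p$ and modulo $u$, hence modulo $pu$. Therefore
$$\gamma f/f=1+p^eu\eta,\qquad\nabla(fx)=f\cdot(\nabla x+p^e\eta\,\gamma x),\qquad\text{for some }\eta\in A.\tag{5.1}$$

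**Lemma 5.1.** *Suppose $p^n\mid N$. The least of the $n$ entries of $\tau_n$ is*
$$e=\min_{1\le k\le n}\big(v(N_k)-k+1\big).$$
*Every element of $G_n[p]$ that generates $E_n/p$ as an $A$-module has depth $e$.*

The formula for $e$ also holds when $v(N)=n-1$, provided we pad $\tau_n$ with one zero. We use this convention below.

*Proof.* Put $f=\prod_{k=1}^n(\Phi_{k-1}^p/\Phi_k)^{N_k/p^k}$. The exponent of $\Phi_k$ in $f$ is $a_k$ for $k<n$, so $E_n\cong fA/fI_nA$. By (5.1) and the basis above for $N=0$, all depths are at least $e$.

Conversely, suppose $x$ generates $E_n$ and $\nabla x\in p^hE_n$ with $h\geq1$. Then $\gamma x=(1+p^hu\eta')x$ for some $\eta'$. Compare the determinants of $\gamma$ on $E_k$ and on $R_k$. This shows that $1+p^hu\eta'$ has norm $g^{N_k}$ in $R_k$. Taking logarithms and using Lemma 2.1(c),
$$N_k\log g\in p^h\operatorname{Tr}(uR_k)=p^{h+k-1}\mathbf p\,\mathbb Z_p.$$
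This holds for all $k\le n$, so $h\le e$. ∎

**Lemma 5.2.** *Suppose $n\ge2$ and $p^n\nmid N$. Put $e=1+\min_{1\le k<n}\alpha_k$.*

(a) *All $n-1$ entries of $\tau_n$ are at least $e$.*

(b) *Suppose $D_n<p^{n-1}$ and $\alpha_{n-1}=e-1$. If $p$ is odd or $e=1$, then $h(\xi_n)=e$.*

(c) *If $p=2$ and $\alpha_0=\dots=\alpha_{n-1}\ge1$, then all $n-1$ entries of $\tau_n$ are at least $e+1$.*

*Proof.* Identify $L$ with $y^NA$ by means of $f=\prod_{k\ge1}(\Phi_k/y^{p^k})^{a_k}$. Every element of $G_n[p]$ lifts to a combination $x$ of the $x_k$. By (5.1), the operator of $L$ sends $x$ to $p^e\eta x$. This proves (a).

The class of $\eta x$ in $E_n/\nabla E_n$ corresponds to $x/p^e\in\nabla^{-1}E_n/E_n$. By (a), $G_n[p^{e-1}]\subset pG_n$. So $h(x)>e$ if and only if this class lies in $pG_n$. By duality,
$$h(x)>e\iff\textstyle\int_n\eta xx'\equiv0\pmod p\ \text{ for all }x'\in G_n(-a)[p].\tag{5.2}$$

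(b) We have $f\equiv1+p^ef_1\pmod{p^{e+1}}$, where
$$f_1=\sum_{k=1}^{n-1}\frac{a_k}{p^{e-1}}\cdot\frac{\Phi_k-y^{p^k}}{p\,y^{p^k}}.$$
Work modulo $p$. Then $\eta=\nabla f_1$, and $f_1$ has a pole of order exactly $p^{n-1}$.

Put $X=y_{p^{n-1}}$ and $x'=y^{-N-D_n}X$. By (4.1), (4.2) and the inequality $D_n<p^{n-1}$, we have $x'\in G_n(-a)[p]$. Moreover $\xi_nx'=X$, and
$$\eta X=\nabla(f_1X)-\gamma(f_1)\nabla X.$$
Since $f_1X$ has no pole, $\int_n$ kills the first term. The second term has order $\rho_n-1$, so it spans the socle of $R_n/p$. By Lemma 2.1(c), $\int_n$ does not kill it. Now apply (5.2).

(c) Take $x=x_k$, and let $x'=x'_l$ be one of the analogous elements for $-N$, with index $t'_l$. The calculation is symmetric in the two factors, so assume $l\le k$. Write $t_k+t_l'=2^l\beta$. Since $N$ is even, $2^l\beta\ge4$.

The element $xx'\in R_n$ is $\gamma$-invariant, so its components $w_j\in\Lambda_j$ lie in $\mathbb Z_2$. They vanish unless $1\le j\le l$. In that range,
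$$v(w_j)=2^{l-j}\beta+(n-1-k)+(n-1-l).$$

Since $e\ge2$, we have $\log(\gamma f/f)\equiv2^eu\eta\pmod{2^{e+1}u}$. For $j\ge1$, the norm of $\gamma f/f$ from $\Lambda_j$ is $g^{2^ja_j}$. Hence
$$2^e\int_n\eta xx'\equiv\frac{\log g}{4}\sum_{j=1}^l2^{j+1-n}a_jw_j\pmod{2^{e+1}}.$$
The $j$th term has valuation $e-1+(n-1-k)+2^{l-j}\beta-(l-j)$. This is at least $e+1$ unless $k=n-1$, $\beta=1$ and $j\in\{l-1,l\}$. If $k=n-1$ and $\beta=1$, then $l\ge2$, so both exceptional terms occur. Each has valuation $e$, so their sum vanishes modulo $2^{e+1}$. Now apply (5.2). ∎

## 6. The inductive step at odd primes

In this section $p$ is odd and $n=k+1\ge2$. Write $G=G_k$, $G^+=G_{k+1}$ and $b=\alpha_k+1$. Put $\theta=p-VF$ on $G^+$, so that $\theta V=0$ and $F\theta=0$.

**Proposition 6.1.**

(a) *Suppose $p^k\mid N$ and the least of the $k$ entries of $\tau_k$ occurs only once. Then the other $k-1$ entries, each increased by one, occur in $\tau_{k+1}$.*

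(b) *Suppose $0<D_k<p^k/2$. Then $\tau_{k+1}$ is obtained by adding one to each of the $k-1$ entries of $\tau_k$ and appending $b$. There is one exception: if $D_k<\rho_k$ and $h=h(\xi_k)<b$, the entries $h+1,b$ are replaced by $h,b+1$.*

*Proof.* **The group $Z=\theta G^+$ is cyclic.** On $E_{k+1}[1/p]$, the map $\theta$ is $p$ times the projection to $\Lambda_kz_k$. We also have $E_{k+1}\cap\Lambda_kz_k=I_k\mathfrak a=y^{\rho_k}\mathfrak a$. Since $p^k+1-\rho_k\ge\rho_k$, Lemma 4.1 gives
$$Z\subset(\mathbb Q_p\tilde z+E_{k+1})/E_{k+1}.$$
So $Z$ is cyclic. If $Z\ne0$, then $Z[p]$ is spanned by the reduction of a generator $z'$ of $\mathbb Q_p\tilde z\cap E_{k+1}$. The valuation of $z'$ is the unique multiple of $p^k$ in $[N_k+\rho_k,\,N_k+\rho_k+p^k)$.

**A factorization of $p$.** Multiplication by $p$ factors as
$$G^+\xrightarrow{(F,\theta)}G\oplus Z\xrightarrow{V+\mathrm{incl}}G^+.$$
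Let $J$ be the image of the first map, and let $U=U(a)$ be the kernel of the second. Then $pG^+\cong J/(J\cap U)$. The dual of the first map is the second map for $-a$. Hence $J=U(-a)^\perp$.

The group $U\cong VG\cap Z$ is cyclic. It is killed by $p$, because $F\theta=0$ and $FV=p$. An element of $G^+[p]$ lies in $VG$ exactly when it maps to zero in $\mathfrak a/p$. For $z'$ this means $\operatorname{val}z'\ge N_k+p^k$. Therefore
$$U\ne0\iff Z\ne0\text{ and }D_k<\rho_k.\tag{6.1}$$

**Proof of (a).** If $Z=0$ then $pG^+\cong G$, and we are done. Otherwise $\operatorname{val}z'=N_k+p^k$. So $z'\equiv V\xi\pmod p$ for some $\xi\in G[p]$ that generates $E_k/p$. Thus $U$ has a generator with first component $\xi$. Likewise $U(-a)$ has a generator whose first component $\xi'$ generates $E_k(-a)/p$.

By Lemma 5.1, both $\xi$ and $\xi'$ have depth $e$, the least entry of $\tau_k$. Write $\xi=p^{e-1}x$ and $\xi'=p^{e-1}x'$. Since $e$ occurs only once, the pairing of $x$ with $x'$ has order $p^e$. Hence $G=\langle x\rangle\oplus G'$, where $G'=\ker x'$.

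Now $G'\subset J$ and $U\subset\langle x\rangle\oplus Z$. So $G'$ is a direct summand of $pG^+$, which proves (a).

**Proof of (b).** Here $G$ and $G^+$ have ranks $k-1$ and $k$. Since $p^k-D_k>\rho_k$, (6.1) gives $U(-a)=0$. Thus $pG^+\cong(G\oplus Z)/U$. By (2.1), $|Z|/|U|=p^{b-1}$.

If $U=0$, this gives the stated type. By (6.1) we then have $D_k\ge\rho_k$ or $b=1$, so the exception does not apply.

Suppose $U\ne0$. Then $D_k<\rho_k$ and $|Z|=p^b$. Put $t=N+D_k$. By (4.1), $y_t\in G^+[p]$, and so $VFy_t=-\theta y_t\in Z$.

We claim that $Fy_t$ is a nonzero scalar multiple of $\xi_k$. Expand $y^t=\sum_{j\ge t}c_jy_j$ modulo $p$. By (4.2), $c_j\ne0$ forces $\sigma(j)\ge t+p^k-1$. For $t<j<t+\rho_k$ we have $\sigma(j)\le t+2\rho_k-2<t+p^k-1$. So these $c_j$ vanish, which proves the claim.

Hence $U$ is generated by a pair consisting of $\xi_k$ and an element of order $p$ in $Z$. Split off from $G$ a summand $\mathbb Z/p^h$ containing $\xi_k$. The group
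$$(\mathbb Z/p^h\oplus\mathbb Z/p^b)/\langle(p^{h-1},p^{b-1})\rangle$$
has type $\min(h,b)-1,\ \max(h,b)$. This determines $pG^+$. Together with the rank, it determines $G^+$ as stated. ∎

**Corollary 6.2.** *Suppose $p^k\nmid N$, and $\alpha_k\le\alpha_j$ for $1\le j<k$. Then $\tau_{k+1}$ is obtained by adding one to each of the $k-1$ entries of $\tau_k$ and appending $\alpha_k+1$.*

*Proof.* By (2.2) we may assume $D_k<p^k/2$. Lemma 5.2(a) excludes the exception in Proposition 6.1(b). ∎

**Lemma 6.3.** *Suppose $p^{k+1}\nmid N$ and $D_k<\rho_k$. Then every nonzero $x\in G[p]$ satisfies*
$$h(x)+1\le h(Vx)\le\max(h(x),b)+1.$$

*Proof.* Here $\epsilon_1=0$. By Theorem C(1) and C(2), the group $G^+/VG$ has the same rank as $G^+$ and is killed by $p^b$. The first fact gives $VG\subset pG^+$, and hence the lower bound. The second gives $p^b\theta=0$.

Put $j=\max(h(x),b)$. If $Vx=p^{j+1}x'$, then $Vx=Vp^jFx'$. So $x\in p^jG$, which is impossible. ∎

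## 7. Proofs of the closed formulas

Ranks are taken from Theorem C(1) and lengths from (2.1) throughout.

### Proof of Theorem A

Here $a_k=i$ for all $k$, and $v(N_k)=w$ for $k\ge1$.

**The case $n\le w+1$.** We have $\tau_1=\{w\}$. Assume the formula for some $n\le w$. By Lemma 4.2, $\tau_{n+1}$ contains $w+3,\dots,w+n+1$. The two remaining entries have sum $2w+2-n$. The smaller one is $w-n$ by Lemma 5.1, so the other is $w+2$. This proves (1). At $n=w+1$ the formula agrees with (2) and (3).

**The case $n>w+1$, $p$ odd.** Apply Corollary 6.2 repeatedly.

**The case $p=2$, $w\ge1$.** For $n\ge w+1$, all nonzero entries of $\tau_n$ are at least $w+2$, by Lemma 5.2(c). Suppose $c$ of them equal $w+2$. By Lemma 4.2, the others increase by one in $\tau_{n+1}$, and the remaining $c+1$ entries of $\tau_{n+1}$ are at most $w+3$. These $c+1$ entries have sum $(c+1)(w+3)-2$, so exactly two of them equal $w+2$.

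Thus $\tau_{n+1}$ arises by adding one to all nonzero entries and then replacing one entry $w+3$ by two entries $w+2$. This gives (3).

**The case $p=2$, $w=0$.** We must show that $\tau_n=\{1,\dots,n-1\}$. For $n\le3$ this follows from the rank and the length. Assume it for some $n\ge3$. By Lemma 4.2, $\tau_{n+1}$ consists of $4,\dots,n$ and three entries from $\{1,2,3\}$ with sum $6$.

Since $N$ is odd, Lemma 5.2(b) applies to $a$ or to $-a$. So the entry $1$ occurs, and the three entries are $1,2,3$. ∎

### Proof of Theorem C(3)

All $N_k$ are divisible by $p^\nu$, and $v(N_{k+1}-N_k)=\nu$ for $1\le k\le\nu$. So for $1\le k\le\nu$, Lemma 5.1 shows that the least of the $k+1$ entries of $\tau_{k+1}$ is $\nu-k+\chi_k=\alpha_k+\chi_k$.

We prove by induction that $\tau_{k+1}$ consists of
$$\alpha_k+\chi_k\qquad\text{and}\qquad\alpha_l+k-l+\chi_l-\chi_{l+1}\quad(0\le l<k).$$
This is clear for $k=0$. Let $k\ge1$. The entries of $\tau_k$ indexed by $l\le k-2$ are at least $\nu-k+2>\alpha_k+1$. By Lemma 4.2 they increase by one.

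The two remaining entries of $\tau_{k+1}$ have sum $\alpha_{k-1}+\chi_{k-1}+\alpha_k+1$. One of them is the least entry, $\alpha_k+\chi_k$. So the other is $\alpha_{k-1}+1+\chi_{k-1}-\chi_k$. This completes the induction, and $k=\nu$ gives the theorem. ∎

### Proof of Theorem C(4)

Here $v(N_k)=w$ for all $k\ge1$.

**Steps $k\le w$.** We claim that $\tau_{k+1}$ consists of $w-k$ and the entries $\alpha_l+k-l+2$ for $1\le l\le k$. This is clear for $k=0$.

Let $1\le k\le w$. The least entry $w-k+1$ of $\tau_k$ occurs only once, because $\alpha_l>w-l$ for $l\ge1$. So Proposition 6.1(a) gives the entries with $l<k$. Lemma 5.1 gives the entry $w-k$. The length then gives the last entry, $\alpha_k+2$.

**Steps $k>w$ with $k\ne\kappa$.** Corollary 6.2 applies. If $\kappa\le w$, this yields the entries $\ell_k$ and finishes the proof.

**The step $k=\kappa>w$.** Replacing $a$ by $-a$ if necessary, assume $D=D_\kappa$. Apply Proposition 6.1(b), in which $b=\ell_\kappa-w$. The exception can occur only if $D<\rho_\kappa$. In that case it suffices to prove
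$$h(\xi_\kappa)=\ell_l-w-1,\qquad l=\max(j,w).\tag{7.1}$$
Indeed, $h<b$ is then equivalent to $\ell_l\le\ell_\kappa$, and the $w$ later steps add $w$ to the two affected entries.

Since $D<\rho_\kappa$, the digits of $D$ at the positions $k$ with $j<k<\kappa$ all equal $1$. For such $k$ we have $D_k<\rho_k$ and $D_{k+1}=D_k+p^k$. Hence
$$\xi_{k+1}=V\xi_k\qquad(j<k<\kappa).$$
Also $\alpha_k=w$ for all $k<\kappa$. Because $v(D)=w$, there are two cases.

* *The case $j>w$.* Then $0<D_{j+1}<p^j$, so Lemma 5.2(b) gives $h(\xi_{j+1})=w+1$. By Lemma 6.3, each further application of $V$ raises the depth by exactly one. So $h(\xi_\kappa)=w+\kappa-j=\ell_j-w-1$.
* *The case $j=w-1$.* Then $D_w=0$, and $h(\xi_w)=1$ by Lemma 5.1. Lemma 6.3 gives $h(\xi_{w+1})\le w+2$. Equality holds, because $w+2$ is the least nonzero entry of $\tau_{w+1}$. By Lemma 6.3 again, $h(\xi_\kappa)=\kappa+1=\ell_w-w-1$.

This proves (7.1). ∎

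### Proof of Corollary E and Theorem D

Apply Theorem B(2). If $m=p$, then $s(r)=1$ for all $r$, and Theorem C(2) applies.

Suppose $p\nmid m$. The summands with $m\mid r$ vanish. For the other summands $s(r)=n$, and
$$m\,a(r)_k=mi+c_k-r/p^k,$$
where $c_k\in[1,m-1]$ is the residue of $r/p^k$ modulo $m$.

If $p\equiv1\pmod m$, then $c_k=c_0$ for all $k$. So $a(r)$ is $w$-regular with $w=\min(\nu,v(mi+c_0))$. If $p\nmid m(mi+1)\cdots(mi+m-1)$, then $a(r)_k$ is a unit for $k<\nu$, so $a(r)$ is $0$-regular. In both cases $p$ is odd. This proves Corollary E. Taking $m=2$ gives Theorem D for odd $p$.

Finally, let $m=p=2$. Then $a_\nu=c$, and $a_k=i+1-r/2^{k+1}$ for $k<\nu$. For $\nu\ge1$ this gives
$$N\equiv-(i+1)-\nu2^{\nu-1}\pmod{2^\nu}.$$
Since $\rho_\nu=2^\nu-1$, we have $\epsilon_1=0$ exactly when $N\equiv0$ or $-1$ modulo $2^\nu$. Theorem C(2) now gives the stated groups $H_r$. ∎

## References

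[AG] V. Angeltveit, T. Gerhardt, *$RO(S^1)$-graded TR-groups of $\mathbb F_p$, $\mathbb Z$ and $\ell$*, J. Pure Appl. Algebra 215 (2011); arXiv:0811.1313.

[AGH] V. Angeltveit, T. Gerhardt, L. Hesselholt, *On the $K$-theory of truncated polynomial algebras over the integers*, J. Topol. 2 (2009), 277–294.

[BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[BM] M. Bökstedt, I. Madsen, *Topological cyclic homology of the integers*, Astérisque 226 (1994).

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

[Bo] T. Bouis, *On the motivic cohomology of some singular rings*, arXiv:2608.05220.

[DR] S. Devalapurkar, A. Raksit, *$\mathrm{THH}(\mathbb Z)$ and the image of J*, arXiv:2505.02218.

[GLQ] M. Gros, B. Le Stum, A. Quirós, *Absolute calculus and prismatic crystals on cyclotomic rings*, arXiv:2310.13790.

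[H] L. Hesselholt, *On the Whitehead spectrum of the circle*, arXiv:0710.2823.

[L] Z. Liu, *A stacky approach to prismatic crystals via $q$-prism charts*, arXiv:2504.07005.

[Ri] N. Riggenbach, *$K$-theory of truncated polynomials*, arXiv:2211.11110.

[Ro] J. Rognes, *Topological cyclic homology of the integers at two*, J. Pure Appl. Algebra 134 (1999).

[Se] S. Sen, *On automorphisms of local fields*, Ann. of Math. 90 (1969).

[Su] Y. Sulyma, *$\mathrm{RO}(\mathbb T)$-graded TF of perfectoid rings*, arXiv:2205.12151.

[Ts] S. Tsalidis, *Topological Hochschild homology and the homotopy descent problem*, Topology 37 (1998).
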